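\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcounter{substep}[subsection]
\renewcommand{\thesubstep}{\thesubsection.\arabic{substep}}
\newenvironment{substeps}{\par\medskip\refstepcounter{substep}\noindent(\thesubstep)\ \itshape}{\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ra}{{\mathbb R}_{\rm alg}}
\newcommand{\Cont}{{\mathcal C}}
\newcommand{\Sa}{{\mathcal S}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
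\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Add}{{\tt Add}}
\newcommand{\Iso}{{\tt Iso}}

\begin{document}

\title[Hilbert's tenth problem for rings of continuous functions]{On Hilbert's tenth problem\\ for rings of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hilbert's tenth problem, with coefficients in $\Z[x,y]$, is unsolvable for \emph{every} ring that lies between $\Q[x,y]$ and the ring of continuous complex valued functions on a square. This covers at once the rings of Nash, real analytic, smooth, continuous semialgebraic and continuous functions of two or more variables, as well as rings of holomorphic functions of several variables. Only equations are used: there are no inequations and no predicates for constants or for evaluation. Gaussian integers are coded by homotopy classes of maps into an elliptic curve, and their product by the degree of a line bundle. We also find the exact thresholds for the ring $\Sa(M)$ of continuous semialgebraic functions on a semialgebraic set $M$ defined over the real algebraic numbers. The problem is solvable for $\Sa(M)$ if and only if its Krull dimension is at most one, and for the ring of germs at an algebraic point $p$ if and only if the maximal ideal of $p$ has height at most two.
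\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a commutative ring with distinguished elements $x_1,\ldots,x_n$. \emph{Hilbert's tenth problem for $A$} asks for an algorithm that decides whether a finite system of polynomial equations with coefficients in $\Z[x_1,\ldots,x_n]$ has a solution in $A$. The problem is \emph{unsolvable} if there is no such algorithm. When $A$ is a ring of functions or germs on a subset of $\R^n$ or $\C^n$, the distinguished elements are always the coordinate functions. We write $\Cont(X,\R)$ and $\Cont(X,\C)$ for the rings of continuous real and complex valued functions on a space $X$, and $\Sa(M)$ for the ring of continuous semialgebraic functions on a semialgebraic set $M\subset\R^n$. The field of real algebraic numbers is denoted by $\Ra$.

The problem is unsolvable for $\Z$ by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{ma}, and for polynomial rings over domains of characteristic zero by a theorem of Denef \cite{d2}. Its analogues for larger rings of functions, and in particular for rings of analytic functions, have been studied for a long time; see Lipshitz and Pheidas \cite{lp}, who settled the case of $p$-adic entire functions, and the survey \cite{pz}. The usual method starts from an equation, such as a Pell equation, whose solutions can be listed and are indexed by the integers. Over $\R$ or $\C$ this rigidity is lost when the ring is enlarged: the same equation acquires infinite dimensional families of solutions.

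Our approach does not list the solutions at all. We keep only their homotopy classes, and we arrange the equations so that these classes satisfy a prescribed Diophantine system. The equations have polynomial solutions when that system is solvable, and they have not even continuous complex valued solutions when it is not. Thus one construction serves all the rings in between.

By a \emph{square} we mean a set $Q:=\{(a+\lambda s,b+\lambda t):\, s,t\in[0,1]\}\subset\C^2$, where $a,b\in\Q(i)$ and $\lambda$ is a positive rational number. The basic example is $[0,1]^2$. The coordinates $x,y$ of $\C^2$ make $\Cont(Q,\C)$ a $\Q[x,y]$-algebra. We prove three theorems.

\begin{mthm}[Two variables]\label{main}
Let $Q$ be a square. There is an algorithm that assigns to each polynomial $F\in\Z[T_1,\ldots,T_r]$ a finite system $\Sigma_F$ of equations of degree at most two, with coefficients in $\Z[x,y]$, such that the following assertions are equivalent:
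\begin{itemize}
\item[(i)] $F$ has a zero in $\Z^r$.
\item[(ii)] $\Sigma_F$ has a solution in $\Q[x,y]$.
\item[(iii)] $\Sigma_F$ has a solution in $\Cont(Q,\C)$.
\end{itemize}
Consequently, Hilbert's tenth problem is unsolvable for every commutative $\Q[x,y]$-algebra that admits a $\Q[x,y]$-algebra homomorphism to $\Cont(Q,\C)$.
\end{mthm}

In particular, for $n\geq2$ the problem is unsolvable for the rings of Nash, real analytic, $\Cont^\infty$, $\Cont^k$, locally Lipschitz and continuous functions on any nonempty open (semialgebraic, in the Nash case) subset of $\R^n$; see Corollary \ref{rings}. The next result shows that two variables are needed.

\begin{mthm}[Global threshold]\label{global}
Let $M\subset\R^n$ be a semialgebraic set defined over $\Ra$, and let $A$ be either $\Sa(M)$ or $\Cont(M,\R)$. Then Hilbert's tenth problem for $A$ is solvable if and only if $\dim M\leq1$, that is, if and only if $\Sa(M)$ has Krull dimension at most one.
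\end{mthm}

\begin{mthm}[Local threshold]\label{local}
Let $M$ be as above, let $p\in M\cap\Ra^n$ and let $A$ be the ring of germs at $p$ of the functions in either $\Sa(M)$ or $\Cont(M,\R)$. Then Hilbert's tenth problem for $A$ is solvable if and only if the local dimension $\dim_pM$ is at most two, that is, if and only if the maximal ideal $\gtm_p\subset\Sa(M)$ of $p$ has height at most two.
\end{mthm}

The closest earlier results that we know use a richer language or arbitrary quantifiers. Undecidability of the full first order theory was proved by Cherlin \cite{ch} for rings of continuous functions, and by Darni\`ere and Tressl \cite{dt} for rings of continuous definable functions, including $\Sa(\R^2)$. Pheidas and Vidaux \cite{pv} proved an analogue of Hilbert's tenth problem for complex analytic and meromorphic functions of several variables, in a language with a predicate for evaluation at a place. For the ring $\Cont([0,1]^2,\R)$ alone, unsolvability can also be extracted from the word problem for groups, by asking for a null-homotopy of a loop in a polyhedron. That argument rests on inequalities and does not apply to complex valued functions. Continuous solutions of \emph{linear} equations with polynomial coefficients were characterized by Fefferman and Koll\'ar \cite{fk}. We do not settle the well known case of entire functions of one variable.

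Several ideas in the proof are borrowed. Coding integers by the multiples of the generic point of an elliptic curve goes back to Denef \cite{d2}, and one elliptic curve for each of two variables is used by Kim and Roush \cite{kr} for the field $\C(t_1,t_2)$. Quadratic Diophantine equations appear as topological obstructions in the work of \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek and Wagner \cite{ck} on the extension problem. The point here is that the Poincar\'e bundle of the curve gives a quadratic obstruction that is visible on a two dimensional real domain and that, for the intended solutions, vanishes algebraically. The formulations of Theorems \ref{global} and \ref{local} in terms of prime ideals follow from the equalities $\dim\Sa(M)=\dim M$ \cite{cc,gr,fg} and $\operatorname{ht}(\gtm_p)=\dim_pM$ \cite[Theorem 2]{fg}.

Section \ref{s1} collects the facts that we need about one elliptic curve. Theorem \ref{main} and its consequences are proved in Section \ref{s2}. Section \ref{s3} deals with sections over semialgebraic curves and contains the proofs of Theorems \ref{global} and \ref{local}.

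\section{Line bundles attached to an elliptic curve}\label{s1}

Let $K:=\Q(i)\subset\C$ and let $E\subset\PP^2_K$ be the elliptic curve with affine equation
$$
w^2=z^3-z
$$
and origin $o$ at infinity. The automorphism $(z,w)\mapsto(-z,iw)$ fixes $o$ and its square is $-1$. We denote it by $i$, so that $\Z[i]$ acts on $E$ by endomorphisms. Put $L:={\mathcal O}_E(o)$. For a $K$-scheme $S$ and points $f,g\in E(S)$ consider the line bundle on $S$
$$
\Lambda(f,g):=(f+g)^*L\otimes f^*L^{-1}\otimes g^*L^{-1}.
$$
Its formation commutes with pull-back. For continuous maps $f,g:X\to E(\C)$ the same formula defines a topological complex line bundle on $X$.

We will also use the simple closed curve
$$
\Gamma:=\{(z,w)\in E(\C):\, z\in[0,1]\}
$$
and the two maps $\pi_1,\pi_2:\Gamma\times\Gamma\to\Gamma\subset E(\C)$ given by the projections.

\subsection{Algebraic and topological properties of $\Lambda$.}
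The first of the following facts will produce polynomial solutions. The other two will control the continuous ones.

\begin{substeps}\label{adjoint}
For all $f,g\in E(S)$ and $\beta\in\Z[i]$ we have $\Lambda(\beta f,g)\cong\Lambda(f,\ol{\beta}g)$.
\end{substeps}

Indeed, the theorem of the cube \cite[\S6]{mu} says that for $f,f',g\in E(S)$ the bundle $(f+f'+g)^*L$ is isomorphic to
$$
(f+f')^*L\otimes(f+g)^*L\otimes(f'+g)^*L\otimes f^*L^{-1}\otimes f'^*L^{-1}\otimes g^*L^{-1}.
$$
(It is enough to know this for the three projections of $E^3$, and there it can be checked over the algebraic closure of $K$.) Hence $\Lambda(f+f',g)\cong\Lambda(f,g)\otimes\Lambda(f',g)$, and likewise in the second argument. So both sides of the claimed isomorphism are additive in $\beta$, and only the case $\beta=i$ needs proof. Since $i^*L\cong L$, we have $\Lambda(if,ig')\cong\Lambda(f,g')$ for all $g'$. Now take $g':=-ig$.

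\begin{substeps}\label{basis}
The group $H_1(E(\C),\Z)$ is a free $\Z[i]$-module with basis $[\Gamma]$.
\end{substeps}

Indeed, $i\Gamma$ is the real oval of $E$ lying over $-1\leq z\leq0$. It meets $\Gamma$ only at $(0,0)$. At this point $w$ is a local coordinate, in which $\Gamma$ is the imaginary axis and $i\Gamma$ is the real axis. The intersection number of $\Gamma$ and $i\Gamma$ is therefore $\pm1$, so $[\Gamma],i[\Gamma]$ is a $\Z$-basis.

\begin{substeps}\label{degree}
The torus $\Gamma\times\Gamma$ can be oriented so that the following holds. If $\alpha,\beta\in\Z[i]$ and the continuous maps $f,g:\Gamma\times\Gamma\to E(\C)$ are homotopic to $\alpha\pi_1$ and $\ol{\beta}\pi_2$ respectively, then $\deg\Lambda(f,g)=\Ima(\alpha\beta)$.
\end{substeps}

Indeed, $L$ has degree one, so $\deg\Lambda(f,g)=\deg(f+g)-\deg f-\deg g$. The last two terms vanish because $f$ and $g$ factor, up to homotopy, through a circle. The map $f+g$ sends the standard basis of $H_1(\Gamma\times\Gamma,\Z)$ to $\alpha[\Gamma],\ol{\beta}[\Gamma]$. The determinant of these two vectors in the basis $[\Gamma],i[\Gamma]$ is $-\Ima(\alpha\beta)$. It equals $\deg(f+g)$ up to a sign that depends only on the orientations.

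\subsection{Translation into equations.}
As $E$ is projective, we parametrize its points by an affine scheme, following Jouanolou \cite{j}. Let $R$ be a commutative $K$-algebra. If a $3\times3$ matrix $e$ over $R$ satisfies $e^2=e$ and $\tr(e)=1$, then its image is a direct summand of rank one of $R^3$, because all residue fields of $R$ have characteristic zero. This summand is a point $[e]\in\PP^2(R)$. The assignment $e\mapsto[e]$ is a morphism from an affine $K$-scheme of finite type to $\PP^2_K$. We let $V$ be the inverse image of $E$, which is again affine.

\begin{substeps}\label{lift}
For every $R$ the map $V(R)\to E(R),\ e\mapsto[e]$ is surjective.
\end{substeps}

Indeed, a point of $\PP^2(R)$ is a direct summand of rank one of $R^3$, and we may take for $e$ any projector onto it.

\medskip
For $e_1,\ldots,e_4\in V(R)$ we introduce two conditions:
\begin{align*}
\Add(e_1,e_2,e_3):&\quad [e_1]+[e_2]=[e_3];\\
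\Iso(e_1,e_2;e_3,e_4):&\quad \Lambda(\veps[e_1],[e_2])\cong\Lambda(\veps[e_3],[e_4])\ \text{ on $\Spec R$, for $\veps=1$ and $\veps=i$}.
\end{align*}

\begin{substeps}\label{equations}
Each of the conditions $e\in V(R)$, $\Add$ and $\Iso$ is equivalent to the solvability in $R$ of a fixed finite system of polynomial equations over $K$ in the entries of the matrices and in some auxiliary unknowns. These systems do not depend on $R$.
\end{substeps}

Indeed, $V$ is affine and $\Add$ defines a closed subscheme of $V^3$. For $\veps\in\{1,i\}$ consider on the affine scheme $V^4$ the line bundle
$$
N_\veps:=\Lambda(\veps[e_1],[e_2])\otimes\Lambda(\veps[e_3],[e_4])^{-1},
$$
where now $e_1,\ldots,e_4$ are the four projections. It is the image of an idempotent square matrix $\Pi_\veps$ whose entries are regular functions on $V^4$. Its pull-back by an $R$-point is trivial if and only if there exist a column $s$ and a row $t$ over $R$ with
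\begin{equation}\label{trivial}
\Pi_\veps(e_1,\ldots,e_4)=st\qquad\text{and}\qquad ts=1.
\end{equation}
To see this, note that \eqref{trivial} makes $s$ a basis of the image. Conversely, if $s$ is a basis of the image, the matrix can be written as $st$, and $ts=1$ because the matrix fixes $s$.

\section{Unsolvability in two variables}\label{s2}

In this section we prove Theorem \ref{main} and apply it to concrete rings. Let $a,b,\lambda$ be the data that define the square $Q$. Put $D:=\Q[x,y]$ and
$$
z_1:=(x-a)/\lambda,\qquad z_2:=(y-b)/\lambda\qquad\text{in } K[x,y].
$$
Consider the rings
$$
B_j:=K[x,y][w_j]/(w_j^2-z_j^3+z_j)\quad(j=1,2),\qquad B_0:=B_1\otimes_{K[x,y]}B_2.
$$
The ring $B_0$ is a free $D$-module, with basis the eight products $i^kw_1^\ell w_2^m$ for $k,\ell,m\in\{0,1\}$. Its subrings $B_1$ and $B_2$ are spanned by subsets of this basis. We have points $P_j:=(z_j,w_j)\in E(B_j)$. By (\ref{lift}) we can choose, for $j=1,2$ and each $\alpha\in\Z[i]$, a matrix
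$$
e_j(\alpha)\in V(B_j)\quad\text{with}\quad[e_j(\alpha)]=\alpha P_j.
$$
For a commutative $D$-algebra $A$ we write $A_j:=A\otimes_DB_j$, so that $A_1,A_2\subset A_0$.

\begin{proof}[Proof of Theorem \ref{main}]
The proof has four steps.

\medskip
\noindent{\bf Step 1.} \emph{Passage to the Gaussian integers.} Denef \cite{d1} proved that $\Z$ is Diophantine in the ring of integers of any quadratic field. In particular, there is a finite system of polynomial equations over $\Z[i]$ whose set of solutions in $\Z[i]$ projects onto $\Z$. So we can compute from $F$ a system over $\Z[i]$ that is solvable in $\Z[i]$ if and only if $F$ has a zero in $\Z^r$. After introducing new unknowns we may assume that this system, which we call $\Theta_F$, has unknowns $\alpha_1,\ldots,\alpha_N$ and consists of equations of the forms
$$
\alpha_k=c\ \ (c\in\{1,i\}),\qquad\alpha_k+\alpha_\ell=\alpha_m,\qquad\alpha_k\alpha_\ell=\alpha_m.
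$$

\medskip
\noindent{\bf Step 2.} \emph{Construction of $\Sigma_F$.} Let $A$ be any commutative $D$-algebra. We replace each $\alpha_k$ by an unknown $f_k\in V(A_1)$, and we translate the equations of $\Theta_F$ as follows.
\begin{itemize}
\item The equation $\alpha_k=c$ becomes $f_k=e_1(c)$.
\item The equation $\alpha_k+\alpha_\ell=\alpha_m$ becomes $\Add(f_k,f_\ell,f_m)$.
\item For each equation $\alpha_k\alpha_\ell=\alpha_m$ we take a new unknown $g\in V(A_2)$ and we impose, over the ring $A_0$,
\begin{equation}\label{product}
\Iso\big(e_1(1),g;f_\ell,e_2(1)\big)\qquad\text{and}\qquad\Iso\big(f_k,g;f_m,e_2(1)\big).
\end{equation}
\end{itemize}
By (\ref{equations}), this is a finite system of polynomial equations with coefficients in $B_0$, each of whose unknowns ranges over one of $A_0,A_1,A_2$. Expand the unknowns and the equations in the above $D$-bases. We obtain an equivalent system with coefficients in $D$ and unknowns in $A$, which does not depend on $A$. Finally, we lower the degrees to two by introducing unknowns for products, and we clear denominators. The result is $\Sigma_F$.

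Besides $\Theta_F$, the construction uses only finitely many fixed data: the square $Q$, the three systems of (\ref{equations}) and the matrices $e_1(1),e_1(i),e_2(1)$. Hence $F\mapsto\Sigma_F$ is computable.

\medskip
\noindent{\bf Step 3.} \emph{Proof of} (i) $\Longrightarrow$ (ii). Let $(\alpha_k)$ be a solution of $\Theta_F$ and take $A:=D$, so that $A_j=B_j$. Put $f_k:=e_1(\alpha_k)$. The conditions of the first two types clearly hold. For an equation $\alpha_k\alpha_\ell=\alpha_m$ put $g:=e_2(\ol{\alpha}_\ell)$. By (\ref{adjoint}), for $\veps\in\{1,i\}$ we have
$$
\Lambda(\veps P_1,\ol{\alpha}_\ell P_2)\cong\Lambda(\veps\alpha_\ell P_1,P_2)\qquad\text{and}\qquad
\Lambda(\veps\alpha_kP_1,\ol{\alpha}_\ell P_2)\cong\Lambda(\veps\alpha_mP_1,P_2)
$$
on $\Spec B_0$. These are the conditions \eqref{product}.

\medskip
\noindent{\bf Step 4.} \emph{Proof of} (iii) $\Longrightarrow$ (i). Take $A:=\Cont(Q,\C)$ and identify $Q$ with $[0,1]^2$ by means of $(z_1,z_2)$. Pull back functions along the map $z:\Gamma\to[0,1]$ in one or both factors, send $w_j$ to the function $w$ on the $j$-th factor, and use the inclusion $K\subset\C$. This gives $K$-algebra homomorphisms
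$$
A_1\to\Cont(\Gamma\times[0,1],\C),\qquad A_2\to\Cont([0,1]\times\Gamma,\C),\qquad A_0\to\Cont(\Gamma\times\Gamma,\C),
$$
which are compatible with the inclusions $A_1,A_2\subset A_0$. Through the third one, each $e\in V(A_0)$ yields a continuous map $\Gamma\times\Gamma\to V(\C)$, hence a continuous map $\widehat{e}:\Gamma\times\Gamma\to E(\C)$. The matrix $e_j(\alpha)$ yields $\alpha\pi_j$.

Suppose that $\Sigma_F$ has a solution in $A$. Since $f_k\in V(A_1)$, the map $\widehat{f}_k$ factors through the cylinder $\Gamma\times[0,1]$. Homotopy classes of maps from this cylinder to the torus $E(\C)$ are classified by $H_1(E(\C),\Z)$. By (\ref{basis}), there is a unique $\alpha_k\in\Z[i]$ such that $\widehat{f}_k$ is homotopic to $\alpha_k\pi_1$. We claim that $(\alpha_k)$ solves $\Theta_F$.

This is clear for the equations $\alpha_k=c$. It holds for the equations $\alpha_k+\alpha_\ell=\alpha_m$ because $\widehat{f}_m=\widehat{f}_k+\widehat{f}_\ell$ is homotopic to $(\alpha_k+\alpha_\ell)\pi_1$. Consider next an equation $\alpha_k\alpha_\ell=\alpha_m$ and the corresponding $g\in V(A_2)$. The map $\widehat{g}$ factors through $[0,1]\times\Gamma$, so it is homotopic to $\ol{\beta}\pi_2$ for some $\beta\in\Z[i]$. A solution of \eqref{trivial} in $A_0$ gives a nowhere vanishing continuous section of the pull-back of $N_\veps$ to $\Gamma\times\Gamma$, so this pull-back has degree zero. By (\ref{degree}), the two conditions \eqref{product} therefore give
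$$
\Ima(\veps\beta)=\Ima(\veps\alpha_\ell)\qquad\text{and}\qquad\Ima(\veps\alpha_k\beta)=\Ima(\veps\alpha_m)\qquad\text{for }\veps\in\{1,i\}.
$$
Hence $\beta=\alpha_\ell$ and $\alpha_k\beta=\alpha_m$. This proves the claim, and (i) follows from Step 1.

\medskip
To conclude, homomorphisms of $D$-algebras $D\to A\to\Cont(Q,\C)$ carry solutions of $\Sigma_F$ to solutions. This gives (ii) $\Longrightarrow$ (iii). It also shows, for every such $A$, that $\Sigma_F$ is solvable in $A$ if and only if $F$ has an integer zero. No algorithm decides the latter \cite{ma}.
\end{proof}

\begin{cor}\label{rings}
Let $X$ be either a subset of $\R^n$ that contains a two dimensional $\Cont^1$ submanifold, or a nonempty open subset of $\C^n$ with $n\geq2$. Then Hilbert's tenth problem is unsolvable for every $\Q$-subalgebra $A$ of $\Cont(X,\C)$ that contains the coordinate functions.
\end{cor}
\begin{proof}
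In both cases there exist two coordinates $x,y$, a square $Q$ and a continuous map $\sigma:Q\to X$ such that $(x,y)\circ\sigma$ is the identity of $Q$. In the first case this follows from the inverse function theorem, and in the second it is obvious. Apply Theorem \ref{main} to the homomorphism $A\to\Cont(Q,\C),\ f\mapsto f\circ\sigma$.
\end{proof}

\begin{remarks}
(i) \emph{The number of equations and of unknowns can be fixed.} By \cite{ma} there is a polynomial $F(T_0,\ldots,T_r)$ such that the set of $\nu\geq1$ for which $F(\nu,T_1,\ldots,T_r)$ has an integer zero is not recursive. Add to $\Sigma_F$ the condition that the matrix attached to $T_0$ equals $e_1(\nu)$. Such matrices can be computed recursively, by searching $V(B_1)$ for an $e$ that satisfies $\Add(e_1(\nu-1),e_1(1),e)$. Steps 3 and 4 apply without change. Thus unsolvability already occurs for one system of equations of degree at most two in which only some constant terms vary.

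(ii) \emph{Continuity cannot be dropped.} A system has a solution in the ring of all functions $Q\to\C$ if and only if it has a solution at each point of $Q$. This is decidable by Tarski's theorem.
\end{remarks}

\section{Thresholds for rings of semialgebraic functions}\label{s3}

We now prove Theorems \ref{global} and \ref{local}, after two preliminary results. We use freely that the theory of real closed fields is complete and decidable, and that a semialgebraic set defined over $\Ra$ is definable without parameters. Such a set has an extension to every real closed field, which we denote by the same letter.

\begin{lem}\label{curves}
Let $Y\subset\R^m\times\R^n$ and $Z\subset Y\times\R^N$ be semialgebraic sets defined over $\Ra$, and assume that all fibers $Y_c\subset\R^n$, for $c\in\R^m$, have dimension at most one. From their descriptions one can compute a formula $\varphi(c)$ in the language of ordered rings with the following properties.
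\begin{itemize}
\item[(i)] For every real closed field $R$ and $c\in R^m$, the formula $\varphi(c)$ holds if and only if the projection $Z_c\to Y_c$ has a continuous semialgebraic section.
\item[(ii)] For $c\in\R^m$, it holds if and only if $Z_c\to Y_c$ has a continuous section.
\end{itemize}
\end{lem}
\begin{proof}
Fix $R$ and $c$. By a \emph{presentation} of $Z_c\to Y_c$ we mean the following data.
\begin{itemize}
\item A semialgebraic homeomorphism that identifies $Y_c$ with a union of vertices and open edges of a finite simplicial complex.
\item For each of these edges $I$, a semialgebraic homeomorphism over $I$ between the part $Z_I$ of $Z_c$ above $I$ and a product $I\times F_I$, where $F_I$ is a possibly empty union of open simplices of a finite simplicial complex.
\end{itemize}
Presentations exist by Hardt's triviality theorem and the triangulation theorem \cite[9.3.2, 9.2.1]{bcr}. We call a presentation \emph{good} if one can choose a point $q_v\in Z_c$ above each vertex $v\in Y_c$, and a semialgebraically connected component $W_I$ of each $Z_I$, such that $q_v\in\cl(W_I)$ whenever $v$ is an end of $I$.

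If there is a section as in (i) or (ii), every presentation is good: let $q_v$ be its value at $v$, and let $W_I$ be the component that contains the image of $I$.

Conversely, suppose that some presentation is good, and let $v\in Y_c$ be an end of $I$. The curve selection lemma \cite[2.5.5]{bcr} gives a semialgebraic path in $W_I$ that tends to $q_v$. Its projection to $I$ tends to $v\notin I$, so it is eventually strictly monotone. After reparametrization, the path is a section of $W_I$ near the end $v$, with limit $q_v$. Near an end of $I$ that does not belong to $Y_c$, take any constant section of $W_I$ in the given trivialization. Since $W_I$ is the product of $I$ and a semialgebraically path connected set, the sections near the two ends can be joined to a continuous semialgebraic section over $I$. Together with the points $q_v$, these sections form a continuous semialgebraic section over $Y_c$.

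It remains to express the existence of a good presentation by a formula. Realize all complexes inside standard simplices. Say that a presentation has \emph{size at most $k$} if each complex has at most $k$ vertices and the graph of each homeomorphism is described by at most $k$ polynomials of degree at most $k$. Apart from the coefficients of these polynomials there are finitely many possibilities, and the components of each $F_I$ are determined combinatorially. So we can write down formulas $\psi_k(c)$ and $\varphi_k(c)$ stating that there is a presentation, respectively a good presentation, of size at most $k$. Every $c$ over every real closed field satisfies some $\psi_k$, and $\psi_k$ implies $\psi_{k+1}$. By the compactness theorem, some $\psi_k$ holds identically in all real closed fields. We find such a $k$ by Tarski's algorithm and put $\varphi:=\varphi_k$.
\end{proof}

\begin{lem}\label{closed}
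Let $A$ be one of the rings of germs in Theorem \ref{local} and let $Z\subset\R^n\times\R^N$ be a closed semialgebraic set defined over $\Ra$. One can compute a system of equations over $\Z[x_1,\ldots,x_n]$ that is solvable in $A$ if and only if there is $u\in A^N$ whose graph is contained in $Z$ near $p$.
\end{lem}
\begin{proof}
By the finiteness theorem \cite[2.7.2]{bcr} we can write $Z=\bigcup_j\bigcap_k\{G_{jk}\geq0\}$ for finitely many polynomials $G_{jk}$ over $\Ra$. Such a description can be found by search and Tarski's algorithm. Consider the equations
$$
G_{jk}(x,u)=a_{jk}^2-b_{jk}^2,\qquad\prod_j\sum_kb_{jk}^2=0
$$
in the unknowns $u,a_{jk},b_{jk}$. At each point where they hold there is an index $j$ for which all $b_{jk}$ vanish, so $(x,u(x))\in Z$. Conversely, if the graph of $u$ lies in $Z$, let $a_{jk}$ and $b_{jk}$ be the square roots of the positive and negative parts of $G_{jk}(x,u)$. These belong to $A$ and solve the equations.

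Finally, each real algebraic coefficient $\gamma$ can be replaced by an unknown $c$ subject to $\mu(c)=0$, $c-r_1=s_1^2$ and $r_2-c=s_2^2$. Here $\mu$ is the minimal polynomial of $\gamma$, the rational interval $[r_1,r_2]$ isolates $\gamma$ among the roots of $\mu$, and $s_1,s_2$ are new unknowns.
\end{proof}

\subsection{Proofs of the threshold theorems}

\begin{proof}[Proof of Theorem \ref{global}]
If $\dim M\geq2$, then $M$ contains a two dimensional $\Cont^1$ submanifold and Corollary \ref{rings} applies. Assume $\dim M\leq1$. A solution of a system in $N$ unknowns is a section of its zero set $Z\subset M\times\R^N$ over $M$. So Lemma \ref{curves}, with $m=0$ and $Y:=M$, provides an algorithm for both rings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Write $d:=\dim_pM$. The rings of germs do not change if we intersect $M$ with a small open ball of rational radius centered at $p$, because a function defined near $p$ can be multiplied by a semialgebraic cut-off function. So we may assume $\dim M=d$.

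\medskip
\noindent{\bf Step 1.} \emph{If $d\leq2$, the problem is solvable.} The set $M_r:=\{x\in M:\,\|x-p\|=r\}$ has dimension at most one for all but finitely many $r>0$. Fix a rational $\rho>0$ such that this holds for $0<r<\rho$. Let a system with zero set $Z\subset M\times\R^N$ be given. By Lemma \ref{curves} we can compute a formula $\varphi(q,r,\veps)$ which, for $0<r<\rho$, says that the system has a continuous solution $u$ on $M_r$ with $\|u-q\|\leq\veps$. We claim that the system is solvable in $A$ if and only if the following sentence holds in $\R$:
\begin{equation}\label{sentence}
\exists\,q\ \big[\,(p,q)\in Z\ \text{ and }\ \forall\,\veps>0\ \exists\,\delta\in(0,\rho)\ \forall\,r\in(0,\delta)\ \ \varphi(q,r,\veps)\,\big].
\end{equation}
This is enough, as \eqref{sentence} can be decided by Tarski's algorithm.

If $u$ is a germ of a continuous solution, \eqref{sentence} holds with $q:=u(p)$. Conversely, let $q$ be as in \eqref{sentence}. The semialgebraic function
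$$
\eta(r):=r+\inf\{\veps>0:\,\varphi(q,r,\veps)\}
$$
is defined for small $r>0$ and tends to $0$ with $r$, and $\varphi(q,r,\eta(r))$ holds. Let $R$ be the real closed field of germs at $0^+$ of semialgebraic functions of $r$. Then $\varphi(q,r,\eta)$ holds in $R$, and Lemma \ref{curves}(i) gives a continuous semialgebraic solution on $M_r$ over $R$, within distance $\eta$ of $q$. Its graph is described by polynomials whose coefficients are germs of semialgebraic functions of $r$.

Substituting small real values for $r$, we obtain $\delta>0$ and a map
$$
u:\{x\in M:\,0<\|x-p\|<\delta\}\to\R^N
$$
with semialgebraic graph, whose restriction to each $M_r$ is a continuous solution with $\|u-q\|\leq\eta(r)$. A map with semialgebraic graph that is continuous on each fiber of a semialgebraic family is continuous over each member of some finite semialgebraic partition of the parameter space \cite[Ch.~6, \S2]{vdd}. So $u$ is continuous after decreasing $\delta$. Since $\eta(r)\to0$, it extends continuously by $u(p):=q$. This is a solution in both rings of germs.

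\medskip
\noindent{\bf Step 2.} \emph{If $d\geq3$, the problem is unsolvable.} By \cite[Lemma 3.1]{fg}, applied over $\Ra$, there is a semialgebraic embedding $h:[0,1]^d\hookrightarrow M$ defined over $\Ra$ with $h(0)=p$. Put
$$
\Delta:=\{t\in[0,1]^d:\,t_1\leq t_3,\ t_2\leq t_3\}\qquad\text{and}\qquad C:=h(\Delta).
$$
These sets are compact and of pure dimension $d$. Given a polynomial $F$ with integer coefficients, let $\Sigma_F$ be the system of Theorem \ref{main} for $Q:=[0,1]^2$, and let $Z_F\subset Q\times\R^N$ be its real zero set. Define the closed semialgebraic sets
\begin{align*}
Z'&:=\{(t,u)\in\Delta\times\R^N:\, t_3=0\ \text{ or }\ (t_1/t_3,\,t_2/t_3,\,u/t_3)\in Z_F\},\\
Z&:=\{(h(t),u):\,(t,u)\in Z'\}\cup\big(\cl(M\setminus C)\times\R^N\big).
\end{align*}
In view of Lemma \ref{closed}, it suffices to prove that $F$ has an integer zero if and only if some $u\in A^N$ has its graph in $Z$ near $p$.

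If $F$ has an integer zero, $\Sigma_F$ has a solution $f\in\Q[x,y]^N$. The map
$$
h(t)\mapsto t_3\,f(t_1/t_3,t_2/t_3),
$$
extended by $0$ where $t_3=0$, is continuous and semialgebraic on $C$ because $f$ is bounded on $Q$. By the semialgebraic Tietze theorem \cite[2.6.9]{bcr} it extends to a continuous semialgebraic map $u$ on $M$, and the graph of $u$ lies in $Z$.

Conversely, let $u$ be continuous near $p$ with graph in $Z$. The set $C\cap\cl(M\setminus C)$ is contained in $\cl(M\setminus C)\setminus(M\setminus C)$, so it has dimension less than $d$ by \cite[2.8.13]{bcr}. Hence its complement is dense in $C$. As $Z'$ is closed, we get $(t,u(h(t)))\in Z'$ for all $t\in\Delta$ near $0$. Therefore, for small $\tau>0$, the map
$$
Q\to\R^N,\quad(s_1,s_2)\mapsto\tau^{-1}\,u\big(h(\tau s_1,\tau s_2,\tau,0,\ldots,0)\big)
$$
is a continuous solution of $\Sigma_F$. By Theorem \ref{main}, $F$ has an integer zero.
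\end{proof}

\end{document}
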